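\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pl}{\pi_\lambda}
\newcommand{\rr}{\binom r2}

\begin{document}
\title{Lagrangian densities of matchings and of sparse hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tur\'an problem for an expanded clique with an embedded $r$-graph $F$ is governed by the Lagrangian density $\pl(F)$. We determine $\pl(F)$ exactly when $F$ is a matching with $t\ge r^C$ edges, where $C$ is an absolute constant. The complete $r$-graph is extremal while $r$ stays below about $7.35\log t$. Beyond this point the extremal hypergraph is neither complete nor a star, which disproves a conjecture of Jiang, Peng and Wu. The transition is not special to matchings. For every regular $r$-graph $F$ with $v$ vertices and degree $\Delta$, where $r\Delta=v^{o(1)}$, we give an asymptotic formula for $1-\pl(F)$ that depends only on $r$ and $v$. This determines asymptotically the clique sizes for which the balanced complete multipartite $r$-graph is extremal.
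\end{abstract}

\section{Introduction}

Write $ex(n,H)$ for the largest number of edges in an $n$-vertex $r$-uniform hypergraph ($r$-graph) with no copy of $H$, and $\pi(H)$ for the limit of $ex(n,H)/\binom nr$. For $r\ge3$, one of the few systematic ways to find these quantities applies when $H$ is an expanded clique with an embedded $r$-graph $F$. It reduces the problem to finding the Lagrangian density of $F$. This second problem has been solved only for special $F$, and usually the answer is given by the complete $r$-graph with one vertex fewer than $F$.

In this paper we let the uniformity grow with $F$. We find where the complete $r$-graph stops being extremal for sparse $F$, and we find what replaces it. For matchings our answer is exact. For other sparse $F$ it is exact below the transition and, for regular $F$, asymptotic above it. We do not settle matchings with fewer than $r^C$ edges.

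\section{History}

\subsection{Expanded cliques}

Let $F$ be an $r$-graph with at most $m+1$ vertices. Add isolated vertices to reach $m+1$. For each pair of these vertices that lies in no edge of $F$, add an edge consisting of the pair and $r-2$ new vertices. Call the result $H^F_{m+1}$. Sidorenko's symmetrization argument \cite{Sid} (see also \cite{Kee,BIJ}) gives
\begin{equation}\label{ext}
\pi(H^F_{m+1})=\max\{\pl(F),\lambda(K^r_m)\}.
\end{equation}
Let $T_r(n,m)$ be the balanced complete $m$-partite $r$-graph. Brandt, Irwin and Jiang \cite[Theorem 6.4]{BIJ} proved that $ex(n,H^F_{m+1})=|T_r(n,m)|$ for large $n$ if $F$ has at most $m$ vertices and $\pl(F)<\lambda(K^r_m)$. They also treated $F$ with $m+1$ vertices, one of degree $1$. Norin and Yepremyan \cite{NY} obtained related results.

Yan and Peng \cite{YP} call a $v$-vertex $r$-graph $F$ \emph{$\lambda$-perfect} if $\pl(F)=\lambda(K^r_{v-1})$. They conjectured that all sufficiently large linear $r$-graphs have this property. The enlarged trees of \cite{Sid} are the classical examples of $\lambda$-perfect hypergraphs.

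\subsection{Matchings}

Let $M^r_t$ consist of $t$ disjoint $r$-sets. The basic $M^r_t$-free hypergraphs are
\[
\mathcal A_\ell(n)=\Big\{e\in\tbinom{[n]}r:\ |e\cap[\ell t-1]|\ge\ell\Big\},\qquad 1\le\ell\le r.
\]
The Erd\H os Matching Conjecture \cite{Erd} says that the number of edges is maximized by the star $\mathcal A_1$ or by the clique $\mathcal A_r$. Jiang, Peng and Wu conjectured the same for the Lagrangian (see \cite{JPW,YP4}). Hefetz and Keevash \cite{HK} settled the case $r=3$, $t=2$. Jiang, Peng and Wu \cite{JPW} settled $r=3$, and Bene Watts, Norin and Yepremyan \cite{BNY} settled $t=2$. For $r=4$ see Yan and Peng \cite{YP4} and the references there.

\section{Notation and definitions}

A \emph{weighting} of an $r$-graph $G$ is a probability distribution $x$ on its vertices, and a \emph{sample} is a random vertex with this distribution. Samples are always independent. A sample \emph{from a set} is a sample conditioned to lie in that set. The \emph{Lagrangian} $\lambda(G)$ is the maximum over $x$ of the probability that $r$ samples form an edge. The \emph{Lagrangian density} $\pl(F)$ is the supremum of $\lambda(G)$ over $F$-free $G$.

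We put $s=\sum_ux_u^2$, and we let $d(u)$ be the probability that $u$ and $r-1$ samples form an edge. For an optimal weighting, $d(u)=\lambda(G)$ whenever $x_u>0$. We write $\Delta(F)$ for the maximum degree and $\nu^*(F)$ for the fractional matching number. Logarithms are natural.

Let $h=1.256\ldots$ be the positive root of $e^h=1+2h$, and let $\gamma=(1-e^{-h})/\sqrt h$. Then $\gamma^2=2e^{-h}(1-e^{-h})=4he^{-2h}$. On $(0,\infty)$, both $(1-e^{-z})/\sqrt z$ and $(e^z-1-z)e^{-2z}$ have a unique, nondegenerate maximum at $h$. Hence for $z\ge0$,
\begin{equation}\label{two}
\varphi(z):=e^{-z}-1+\gamma\sqrt z\ge0,\qquad e^z-1-z\le\tfrac14\gamma^2e^{2z}.
\end{equation}
For $0<K\le6/5$, define $\tau_K\in(0,1/2)$ by $2\tau_K(1-\tau_K)=\gamma^2K$, and put
\[
\rho(K)=-\log(1-\tau_K)-\frac{\tau_K}{2(1-\tau_K)},\qquad
p_K=\frac{\tau_K}{1-e^{-h}},\qquad q_K=\frac{\tau_K}{2h(1-\tau_K)}.
\]
These four functions are increasing and of order $K$. Direct substitution gives $\tau_1=e^{-h}$ and
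\begin{equation}\label{ids}
\frac{p_K^2}{q_K}=K,\qquad \frac{p_K(1-q_K)}{q_K(1-p_K)}=e^h,\qquad hq_K+\log(1-\tau_K)=-\rho(K).
\end{equation}
Finally, let
\[
c_*=\frac1{\rho(1)}=7.35\ldots,\qquad
\kappa(y)=\begin{cases}\rho^{-1}(y)&\text{if }0<y<\rho(1),\\ 1&\text{if }y\ge\rho(1).\end{cases}
\]
The function $\kappa$ is continuous, and $\kappa(y)\sim4y/\gamma^2$ as $y\to0$.

\section{Main results}

Put $\lambda_\ell(r,t)=\sup_n\lambda(\mathcal A_\ell(n))$. By Maclaurin's inequality,
\[
\lambda_\ell(r,t)=\max_{0\le p\le1}\ \sum_{j=\ell}^r\binom rj\,j!\binom{\ell t-1}j\Big(\frac p{\ell t-1}\Big)^j(1-p)^{r-j}.
\]

\begin{theorem}[Matchings]\label{match}
There is an absolute constant $C$ such that for all $r\ge2$ and $t\ge r^C$,
\[
\pi\big(H^{M^r_t}_{rt}\big)=\pl(M^r_t)=\max_{1\le\ell\le r}\lambda_\ell(r,t).
\]
\end{theorem}

We call a sequence of nonempty $r$-graphs $F$ \emph{sparse} if the number $v$ of vertices tends to infinity and $r\Delta(F)=v^{o(1)}$. The uniformity $r\ge2$ may depend on $v$.

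\begin{theorem}[Sparse hypergraphs]\label{sparse}
Let $F$ be sparse, let $\kappa=\kappa(\frac{\log v}r)$, and fix $\ve>0$.
\begin{enumerate}
\item We have $1-\pl(F)\ge(1-o(1))\kappa\rr/v$.
\item If $\nu^*(F)=(1-o(1))v/r$, in particular if $F$ is regular, then
\[
\pl(F)=1-(1+o(1))\,\frac{\kappa}{v}\rr .
\]
\item If $r\le(c_*-\ve)\log v$ and $v$ is large, then $F$ is $\lambda$-perfect.
\end{enumerate}
\end{theorem}

Since $1-\lambda(K^r_{v-1})\sim\rr/v$, the hypergraphs in item 2 are not $\lambda$-perfect when $r\ge(c_*+\ve)\log v$. So $c_*$ is a sharp threshold. In particular, ``sufficiently large'' in the conjecture of Yan and Peng must mean at least $e^{(\rho(1)-o(1))r}$ vertices.

\begin{corollary}\label{false}
Let $t\to\infty$ and $(c_*+\ve)\log t\le r=t^{o(1)}$. For large $t$, both $\lambda_1(r,t)$ and $\lambda_r(r,t)$ are smaller than $\pl(M^r_t)$. If $r/\log t\to\infty$, then $\pl(M^r_t)=1-(4.91\ldots+o(1))(\log t)/t$.
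\end{corollary}

\begin{corollary}[Tur\'an numbers]\label{turan}
Let $F$ and $\kappa$ be as in Theorem \ref{sparse}, with $v$ large. The equality $ex(n,H^F_{m+1})=|T_r(n,m)|$ holds for all large $n$ if $m\ge(1+\ve)v/\kappa$. Under the hypothesis of item 2, it fails for all large $n$ if $v-1\le m\le(1-\ve)v/\kappa$. Under the hypothesis of item 3, it holds for every $m\ge v$, and also for $m=v-1$ if $F$ has a vertex of degree $1$.
\end{corollary}

Section \ref{s5} proves Theorem \ref{sparse} and the corollaries. Sections \ref{s6}--\ref{s8} prove Theorem \ref{match}. The passage from matchings to sums of random variables through fractional covers follows Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFH}. The change of measure in Section \ref{s7} is the classical one of Cram\'er and of Bahadur and Rao \cite{BR}.

\section{Embedding sparse hypergraphs and proof of Theorem \ref{sparse}}\label{s5}

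Throughout this section $F$ is sparse and $v'=v-v^{2/3}$.

\begin{lemma}\label{coll}
If $r$ samples contain a repetition with probability $P\le v^{-1+o(1)}$, then $\rr s-v^{-3/2+o(1)}\le P\le\rr s$.
\end{lemma}
\begin{proof}
We have $s\le P$ and $\sum x_u^3\le s^{3/2}$. Bonferroni's inequalities give
\[
\rr s-r^3\sum x_u^3-r^4s^2\le P\le\rr s.\qedhere
\]
\end{proof}

\begin{lemma}[Lu and Sz\'ekely \cite{LS}]\label{pack}
Let $F_1,F_2$ be $r$-graphs on the same $n$ vertices. Suppose $F_i$ has $m_i$ edges, each meeting at most $d_i$ others. If $(d_1+1)m_2+(d_2+1)m_1<\binom nr/e$, then some copy of $F_1$ on these vertices shares no edge with $F_2$. In particular, this holds if $2er\Delta(F_1)\Delta(F_2)<\binom{n-1}{r-1}$.
\end{lemma}

The next lemma measures the entropy cost of flattening a weighting.

\begin{lemma}\label{flat}
Let $U$ be a positive random variable with $\E U\le K\le1$. There is $c\in[1,2]$ such that $g=\min\{c,1/U\}$ satisfies $\E g=1$ and $\E[g\log g]\le\rho(K)$.
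\end{lemma}
\begin{proof}
Since $\min\{2,1/U\}\ge2-U$, some $c\in[1,2]$ gives $\E g=1$. Let $z=\log(c/g)\ge0$. Then $\E[ge^z]=c$, and $ge^{2z}=c^2U$ whenever $z>0$. By \eqref{two}, $c-1-\E[gz]\le\gamma^2Kc^2/4$. Therefore
\[
\E[g\log g]=\log c-\E[gz]\le\log c-c+1+\tfrac12\tau_K(1-\tau_K)c^2.
\]
The right side has derivative $(1-\tau_Kc)(1-(1-\tau_K)c)/c$. So its maximum on $[1,2]$ is at $c=1/(1-\tau_K)$, where it equals $\rho(K)$.
\end{proof}

\begin{lemma}\label{embed}
Fix $\ve\in(0,1)$ and let $v$ be large. Let $G$ be an $r$-graph on at least $v$ vertices, with a positive weighting such that $d(u)\ge1-r^2/v$ for all $u$. Suppose $g:V(G)\to(0,2]$ satisfies $\E g=1$, $x_ug_u\le1/v'$ for all $u$, and $r\E[g\log g]\le(1-\ve)\log v$. Then $F\subseteq G$.
\end{lemma}
\begin{proof}
Let $y_u=x_ug_u$. On $(0,2]$ we have $g\log^2g=O(g\log g-g+1)$. Hence for a small constant $\eta>0$,
\[
\E g^{1+\eta}\le1+(\eta+O(\eta^2))\E[g\log g],\qquad\text{so}\qquad(\E g^{1+\eta})^{r-1}\le v^{\eta(1-\ve/2)}.
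\]
By H\"older's inequality, $u$ and $r-1$ samples with distribution $y$ fail to form an edge with probability at most $(r^2v^{-\ve/2})^{\eta/(1+\eta)}$. This is at most $v^{-2\alpha}$ for a constant $\alpha\in(0,1/10)$.

Put each vertex $u$ into a set $V'$ independently with probability $v'y_u\le1$. Let $Y_u$ count the $(r-1)$-subsets $A$ of $V'\setminus\{u\}$ with $A\cup\{u\}\notin G$. Put $Q=(v')^{r-1}/(r-1)!$ and $k=\lceil3/\alpha\rceil$. Condition on any fixed set of at most $kr$ vertices lying in $V'$. Splitting the sets $A$ by how many of these vertices they contain, we see that $Y_u$ has conditional expectation at most
\[
Q\Big(v^{-2\alpha}+\sum_{j\ge1}(kr^2/v')^j\Big)\le2Qv^{-2\alpha}.
\]
Thus $\E Y_u^k\le(2Qv^{-2\alpha})^k$, and $\PP(Y_u>Qv^{-\alpha})\le v^{-2}$.

Fix a set $V_0$ of $v$ vertices. Note that $Y_u$ is independent of the event $u\in V'$. So with probability $1-o(1)$ we have $Y_u\le Qv^{-\alpha}$ for all $u\in V'\cup V_0$. By Chebyshev's inequality we may also assume $v-2v^{2/3}\le|V'|\le v$. Extend $V'$ to exactly $v$ vertices using $V_0$. On this set the complement of $G$ has maximum degree at most
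\[
Qv^{-\alpha}+2v^{2/3}\binom{v-2}{r-2}\le3v^{-\alpha}\binom{v-1}{r-1}.
\]
Since $r\Delta(F)=v^{o(1)}$, Lemma \ref{pack} gives a copy of $F$.
\end{proof}

\begin{lemma}\label{mindeg}
Fix $\ve\in(0,1)$, let $v$ be large, and let $K=\kappa(\frac{(1-\ve)\log v}r)$. If an $F$-free $r$-graph has a positive weighting with $d(u)\ge1-\rr(K/v+v^{-3/2})$ for all $u$, then it has fewer than $v$ vertices.
\end{lemma}
\begin{proof}
Lemma \ref{coll} gives $s\le K/v+v^{-3/2+o(1)}$. As $K=v^{-o(1)}$, we get $v's\le K$. Apply Lemma \ref{flat} to $U(u)=v'x_u$, and then apply Lemma \ref{embed}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{sparse}:}
Apply Lemma \ref{mindeg} to the support of an optimal weighting. It gives
\[
\pl(F)\le\max\Big\{\lambda(K^r_{v-1}),\ 1-\rr(K/v+v^{-3/2})\Big\}.
\]
Item 1 follows by letting $\ve\to0$. In item 3 we can arrange that $K=1$. Then the first term is the larger, since $1-\lambda(K^r_{v-1})\le\rr/(v-1)$.

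For item 2 we need a construction. If $\kappa=1$, take $K^r_{v-1}$. Otherwise let $\ell=\lceil rq_\kappa\rceil$, and take all $r$-sets with at least $\ell$ vertices in a set $A$ of size $\lceil\ell\nu^*(F)\rceil-1$. This $r$-graph is $F$-free, since summing $|e\cap A|$ over a fractional matching of a copy of $F$ would give $|A|\ge\ell\nu^*(F)$. Spread weight $p_\kappa$ evenly over $A$, and the rest over many other vertices. By \eqref{ids},
\[
\PP(\Bin(r,p_\kappa)<\ell)\le e^{hrq_\kappa}(1-\tau_\kappa)^r=e^{-r\rho(\kappa)}=1/v.
\]
Hence $1-\pl(F)\le1/v+\rr p_\kappa^2/|A|=(1+o(1))\kappa\rr/v$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{false}:}
Theorem \ref{sparse} gives the asymptotic formula, with constant $2/\gamma^2$. It also excludes the clique and shows that $1-\pl(M^r_t)=O((\log t)/t)$. If a star did as well, the total weight $p$ of its centers would satisfy $(1-p)^r\le t^{-1+o(1)}$, so $rp=\Omega(\log t)$. As $s\ge p^2/t$, a repetition would have probability $\Omega((\log t)^2/t)$ by Lemma \ref{coll}, a contradiction. \qed

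\medskip
\noindent{\bf Proof of Corollary \ref{turan}:}
Everything except the case $m=v-1$ follows from Theorem \ref{sparse}, Lemma \ref{coll}, equation \eqref{ext} and the theorem of \cite{BIJ} quoted after it. For $m=v-1$, Theorems 8.2 and 6.3 of \cite{BIJ} reduce the equality to the following assertion. The output of their symmetrization and cleaning algorithm, run with a threshold close enough to $\lambda(K^r_m)$, has at most $m$ classes. That output is a blowup of an $F$-free $r$-graph, and its normalized minimum degree is at least the threshold. So the assertion is Lemma \ref{mindeg} with $K=1$. \qed

\section{Reduction from matchings to sums of random variables}\label{s6}

The first equality in Theorem \ref{match} is \eqref{ext}. Suppose the second fails for every $C$. Then there is a sequence of counterexamples with $t\to\infty$ and $r=t^{o(1)}$. All asymptotic notation now refers to this sequence, and we pass to subsequences freely. Put
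\[
L=\log t,\qquad v=rt,\qquad \Lambda=1-\max_\ell\lambda_\ell(r,t),\qquad b(\ell,p)=\PP(\Bin(r,p)<\ell).
\]
Item 3 of Theorem \ref{sparse} gives $r\ge(c_*-o(1))L$. For all $\ell$ and $p$ we have
\begin{equation}\label{upper}
\Lambda\le b(\ell,p)+\rr\frac{p^2}{\ell t-1}.
\end{equation}
In particular $\Lambda\le\rr/(v-1)$. The construction in Section \ref{s5} gives $\Lambda\le(1+o(1))\kappa\rr/v$.

Take an $M^r_t$-free $G$ on $[n]$ with $1-\lambda(G)<\Lambda$, and with the largest Lagrangian for this $n$. Order the vertices so that an optimal weighting $x$ is nonincreasing. Shifting creates no $M^r_t$ (see \cite{Fr}) and does not lower the probability of an edge. So we may assume that $G$ is \emph{shifted}: replacing a vertex of an edge by a smaller vertex outside it yields an edge. We delete the vertices of weight $0$. As $\lambda(G)=d(u)\le1-x_u$, we have $x_u\le t^{-1+o(1)}$ for all $u$.

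\begin{lemma}\label{cover}
There is $\omega:V(G)\to[0,1]$ with $\sum_u\omega_u\le t+t^{0.9}$ and $\sum_{u\in e}\omega_u\ge1$ for all $e\in G$.
\end{lemma}
\begin{proof}
Otherwise, by duality, $G$ has a fractional matching of size $t+t^{0.9}$. Let $j_0=\lceil t^{0.7}\rceil$, and choose $t+j_0$ edges independently in proportion to it. Let $Y_j$ count the incidences between chosen edges and vertices of $[j]$. Then $\E Y_j\le(1-t^{-0.1}/2)j$, and Chernoff's bound gives $\PP(Y_j>j)\le\exp(-\Omega(jt^{-0.2}/r))$. So for some choice, $Y_j\le j$ for all $j\ge j_0$.

Discard the at most $j_0$ edges meeting $[j_0]$, and list the remaining incidences in increasing order of their vertices. The $i$th has vertex at least $i$; replace that vertex by $i$. Since $G$ is shifted, this produces at least $t$ disjoint edges, a contradiction.
\end{proof}

We regard $\omega$ as a random variable, evaluated at a sample. Let $S$ be its sum over $r$ samples, and put
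\[
a=\E\sqrt\omega,\qquad K=ra^2,\qquad\beta=\PP(S<1),\qquad W=\sum_u\big(x_u-a\sqrt{\omega_u}/t\big)^2.
\]
Let $\beta'$ be the probability that the samples are distinct, have $S\ge1$, and do not form an edge. Note that $\beta\le\Lambda\le t^{-1+o(1)}$.

\begin{lemma}\label{reduce}
We have $\Lambda\ge\rr(K/v+W)+\beta+\beta'-t^{-1.1+o(1)}$.
\end{lemma}
\begin{proof}
Let $S'$ be the sum over $r-2$ samples, and let $m_u=\PP(\omega\le\omega_u)$. Then $m_u^2\PP(2\omega_u+S'<1)\le\beta$. The vertices with $m_u\le t^{-1/4}$ have total weight at most $t^{-1/4}$. Hence
\[
\sum_ux_u^2\,\PP(2\omega_u+S'<1)\le t^{-1+o(1)}(t^{-1/4}+\beta t^{1/2})=t^{-5/4+o(1)}.
\]
So a repetition occurs together with $S<1$ with probability at most $t^{-5/4+o(1)}$. By Lemma \ref{coll}, $\Lambda\ge\rr s+\beta+\beta'-t^{-5/4+o(1)}$. Finally, expanding the square gives $W\le s-a^2/t+t^{-1.1}$.
\end{proof}

It follows that $K\le(1+o(1))\kappa$, and therefore
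\begin{equation}\label{Kb}
K\le1+o(1),\qquad rK=O(L),\qquad r\rho(K)\le(1+o(1))L.
\end{equation}
Comparing Lemma \ref{reduce} with \eqref{upper}, we also get
\begin{equation}\label{key}
\beta+\beta'+W\le b(\ell,a\sqrt\ell)+t^{-1.1+o(1)}\qquad\text{whenever }\ell\le r\text{ and }a\sqrt\ell\le1.
\end{equation}

\section{Stability of near extremal covers}\label{s7}

We show in three stages that \eqref{key} forces $\omega$ to be concentrated near $\{0,1/\ell\}$ for some integer $\ell$.

For $\theta\ge0$, let $M(\theta)=\E e^{-\theta\omega}$ and $\Psi(\theta)=\theta+r\log M(\theta)$. Let $\PP_\theta$ and $\E_\theta$ refer to samples with weights $x_ue^{-\theta\omega_u}/M(\theta)$. Then $\Psi$ is convex, $\Psi(0)=0$, $\Psi'(\theta)=1-\E_\theta S$, and
\begin{equation}\label{tilt}
\beta=e^{\Psi(\theta)}\,\E_\theta\big[e^{\theta(S-1)};\,S<1\big].
\end{equation}
Let $\theta_1=h/a^2=hr/K$. For $\theta\le\theta_1$, put $\tau=\gamma a\sqrt\theta\le1-e^{-h}$ and $D=\E\varphi(\theta\omega)$. Then $M(\theta)=1-\tau+D\in[e^{-h},1]$, so
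\begin{equation}\label{env}
\Psi(\theta)\ge r\psi(\tau)+rD,\qquad\text{where }\psi(\tau)=\frac{\tau^2}{\gamma^2K}+\log(1-\tau).
\end{equation}
We have $\psi(\tau_K)=-\rho(K)$ and $\psi(1-e^{-h})=h(1-K)/K\ge-o(1)$. Also
\[
\psi'(\tau)=\frac{(\tau-\tau_K)(1-\tau_K-\tau)}{\tau_K(1-\tau_K)(1-\tau)}.
\]
Thus $\psi\ge-\rho(K)$ on $[0,1-e^{-h}]$. Moreover, $\psi(\tau)=-(1-o(1))\rho(K)$ implies $\tau\sim\tau_K$.

\begin{lemma}\label{crude}
We have $r\rho(K)\sim L$. There is $\theta\le\theta_1$ with $\E_\theta S=1$, $\theta\sim hrq_K$ and $rD=o(L)$.
\end{lemma}
\begin{proof}
By convexity and \eqref{env}, $\Psi'(\theta_1)\ge\Psi(\theta_1)/\theta_1\ge1-K\ge-o(1)$.

Suppose first that $\Psi'(\theta_1)\to0$. Then $K\to1$, so $r=O(L)$, and $\Psi=o(r)$ on all of $[0,\theta_1]$. Evaluating at $\theta_1/2$ and $\theta_1$ shows that $e^{-\theta_1\omega/2}$ has mean $e^{-h/2}+o(1)$ and variance $o(1)$. So $r\omega\to1$ in probability. Lemma \ref{reduce} gives $W=o(1/v)$. As in Lemma \ref{mindeg}, $v's\le1$. By the Cauchy--Schwarz inequality,
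\[
\sum_ux_u\big|vx_u-\sqrt{Kr\omega_u}\big|\le v\sqrt{sW}=o(1).
\]
Hence $U(u)=v'x_u$ tends to $1$ in probability, and so does the function $g$ of Lemma \ref{flat}. Thus $r\E[g\log g]=o(L)$. By Lemma \ref{embed}, $G$ has fewer than $rt$ vertices, contradicting $1-\lambda(G)<\Lambda$.

So we may assume that $\Psi'(\theta_1)$ exceeds a positive constant. Let $\eta=L^{-1/10}$, and let $\theta$ minimize $\Psi(\theta)-\eta\theta$ on $[0,\theta_1]$. Then $\E_\theta S\le1-\eta$, with equality if $\theta>0$. By \eqref{Kb},
\[
-r\log M(\theta)=O(r\tau)=O(\sqrt{L\theta}).
\]
As $\Psi(\theta)\le\eta\theta$, this gives $\theta=O(L)$. If $\theta\le\sqrt L$, Markov's inequality and \eqref{tilt} give $\beta\ge\eta M(\theta)^r=t^{-o(1)}$, which is false. So $\theta>\sqrt L$.

Since $z^2e^{-z}=O(\sqrt z)$, the variance of $S$ under $\PP_\theta$ is $O(ra\theta^{-3/2})=O(L^{-1/4})=o(\eta^2)$. By Chebyshev's inequality and \eqref{tilt}, $\beta\ge\frac12e^{\Psi(\theta)-2\eta\theta}$. Therefore $\Psi(\theta)\le-(1-o(1))L$.

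Now replace $\theta$ by a minimizer of $\Psi$ on $[0,\theta_1]$. It is interior, so $\E_\theta S=1$. By \eqref{Kb} and \eqref{env}, $r\rho(K)\sim L$, $rD=o(L)$ and $\tau\sim\tau_K$. Finally $\theta=r\tau^2/(\gamma^2K)\sim hrq_K$.
\end{proof}

Fix this $\theta$, and write $z=\theta\omega$ and $q=q_K$. Note that $rq$ has order $L$.

\begin{lemma}\label{lattice}
We have $\beta=t^{-1+o(1)}$ and $rD=o(1)$. There is an integer $\ell\sim rq$ with
\[
\theta/\ell=h+o(L^{-1/2})\qquad\text{and}\qquad r\,\E\big[(z-\theta/\ell)e^{-z};\,z>h/2\big]=o(1).
\]
\end{lemma}
\begin{proof}
Since $\varphi$ vanishes only at $0$ and $h$, with order $\sqrt z$ and $(z-h)^2$ there, we have
\[
\E_\theta[z;\,z\le h/2]=O(D),\qquad\E_\theta[(z-h)^2;\,z>h/2]=O(D).
\]
Let $q'=\PP_\theta(z>h/2)$. From $r\E_\theta z=\theta$ we get $q'\sim q$.

Let $z_1,z_2,\ldots$ and $z_1',z_2',\ldots$ be independent, with the $\PP_\theta$-law of $z$ conditioned on $z>h/2$ and on $z\le h/2$ respectively. Put
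\[
Z(k)=z_1+\dots+z_k+z'_1+\dots+z'_{r-k}.
\]
Under $\PP_\theta$, the sum $\theta S$ is distributed as $Z(k)$ for an independent $k$ with law $\Bin(r,q')$. The mean of $Z(k)$ is affine in $k$, with slope $h+o(1)$ and value $\theta$ at $k=rq'$. Its variance is $O(rD)$ for $k=O(L)$.

Choose integers $k_1<rq'<k_2$ whose distances from $rq'$ are $o(\sqrt L)$ but of larger order than $1+\sqrt{rD}$. Then $Z(k_1)-\theta\to-\infty$ and $Z(k_2)-\theta\to\infty$ in probability. Each $k\in[k_1,k_2]$ has binomial probability $(1+o(1))/\sigma$, where $\sigma=\sqrt{2\pi rq(1-q)}$. Let $k^*$ be the first such $k$ with $Z(k)\ge\theta$, or $k_2$ if there is none.

We have $Q:=\E e^{z_1}=\PP(z>h/2)/\E[e^{-z};z>h/2]=e^h+o(1)$, because $D=o(q)$. Given all the $z_i'$ and $z_1,\ldots,z_k$, the mean of $e^{Z(k+1)}$ is at most $Qe^{Z(k)}$. Telescoping gives
\[
(Q-1)\,\E\sum_{k_1\le k<k^*}e^{Z(k)-\theta}\ \ge\ \E\big[e^{Z(k^*)-\theta}-e^{Z(k_1)-\theta}\big]\ \ge\ \Omega_*-o(1),
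\]
where $\Omega_*=\E[e^{Z(k^*)-\theta};\,Z(k_1)<\theta\le Z(k_2)]\ge1-o(1)$. By \eqref{tilt} and \eqref{env},
\begin{equation}\label{low}
\beta\ge(1-o(1))\,\Omega_*\,e^{rD}\,\frac{e^{-r\rho(K)}}{(e^h-1)\sigma}.
\end{equation}
In particular $\beta=t^{-1+o(1)}$.

For comparison, let $\ell_0=\lceil rq\rceil$, $p=a\sqrt{\ell_0}\sim p_K$ and $z_0=hrq/\ell_0=h+O(1/L)$. Then $1-p+pe^{-z_0}=1-\tau_K+p\varphi(z_0)$, and $rp\varphi(z_0)=O(1/L)$. Tilting $\Bin(r,p)$ by $e^{-z_0k}$ gives a binomial law with success probability $(1+o(1))q$. Its point probabilities are at most $(1+o(1))/\sigma$. So
\[
b(\ell_0,p)\le e^{hrq}(1-p+pe^{-z_0})^r\,\frac{1+o(1)}{\sigma}\sum_{i\ge1}e^{-iz_0}
=(1+o(1))\frac{e^{-r\rho(K)}}{(e^h-1)\sigma}.
\]
With \eqref{key} and \eqref{low}, this gives $rD=o(1)$ and $\Omega_*=1+o(1)$. Thus $Z(k^*)-\theta\to0$ in probability.

By Kolmogorov's inequality, $\max_{k_1\le k\le k_2}|Z(k)-\E Z(k)|\to0$ in probability. Hence $\E Z(\ell)=\theta+o(1)$ for some $\ell\in[k_1,k_2]$. The $z_i'$ contribute $O(rD)$ to this mean, so $\ell\,\E z_1=\theta+o(1)$. This gives the last assertion. The estimate for $\theta/\ell$ follows from $(\E z_1-h)^2=O(D/q)=o(1/L)$.
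\end{proof}

Put $w=\ell\omega$ and $p=a\sqrt\ell=\E\sqrt w\sim p_K$. Fix a small constant $\eta>0$. Call a vertex \emph{light} if $w\le\eta$, \emph{heavy} if $|w-1|\le\eta$, and \emph{stray} otherwise. Let $p_0=\PP(\text{heavy})$. Let $N$ be the sum of $w-1$ over $\ell$ heavy samples, and let $N'$ be the sum of $w$ over $r-\ell$ light samples. Define
\begin{gather*}
\mu=\E N,\qquad V=\ell\,\E[(w-1)^2\mid\text{heavy}],\qquad I=r\E[\sqrt w;\text{light}],\\
R=r\E[\max\{1,\sqrt w\};\text{stray}],\qquad T=|\mu|+V+I+R,\qquad f=\PP(N+N'<0).
\end{gather*}
Lemma \ref{lattice} gives $I+R=o(1)$, so $\chi=rp_0/\ell$ has order $1$. It also gives $V=o(1)$. On heavy vertices $e^{-z}=e^{-\theta/\ell}(1+O(|w-1|))$, so its last assertion gives $\mu=o(1)$. Thus $T=o(1)$. With $R'=r\E[\sqrt w;\text{stray}]$, we have
\begin{equation}\label{pp}
r(p-p_0)=\chi\big(\mu/2-V/8+O(\eta V)\big)+I+R'=o(1).
\end{equation}
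Let $b_*=\PP(\Bin(r-1,p_0)=\ell-1)$. By \eqref{ids}, uniformly in $i\ge0$,
\begin{equation}\label{geo}
\PP(\Bin(r-1,p_0)=\ell-1-i)\le(e^{-h}+o(1))^i\,b_*.
\end{equation}
These probabilities change by a factor $1+o(1)$ if $p_0$ changes by $o(1/r)$, and by a bounded factor if $r$ changes by $1$.

\begin{lemma}\label{linear}
We have $b_*=t^{-1+o(1)}$, $f+T\le t^{-0.1+o(1)}$ and $\beta'+W\le t^{-1.1+o(1)}$.
\end{lemma}
\begin{proof}
Constants in $O(\cdot)$ do not depend on $\eta$ here. Differentiating the binomial tail gives
\begin{equation}\label{der}
b(\ell,p_0)-b(\ell,p)=b_*\big(r(p-p_0)+o(T)\big).
\end{equation}
We compare $\beta$ with $b(\ell,p_0)$, the probability that fewer than $\ell$ samples are heavy. There are three contributions.

First, with probability $(1-o(1))\chi b_*f$, exactly $\ell$ samples are heavy, the others are light, and $S<1$.

Second, suppose that $j<\ell$ samples are heavy and the others are light. For $S\ge1$, either the sum of $w-1$ over the heavy samples or the sum of $w$ over the light ones must be at least $1/2$. The former sum has fourth moment $O(\eta^2V+V^2+\mu^4)$, and the latter has mean $O(\sqrt\eta I)$. By \eqref{geo}, these cases have total probability at most $b_*\mathcal E$, where $\mathcal E$ denotes any quantity $O(\eta V+\sqrt\eta I)+o(T)$.

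Third, suppose that a given sample is stray, with value $w$, and that $j<\ell$ of the others are heavy. As $T=o(1)$, the others have total value at most $j+\eta/2$ with probability $1-o(1)$, uniformly in $j$. By \eqref{geo}, given the stray sample, the probability that $j<\ell$ and $S\ge1$ is at most
\[
b_*\Big(\sum_{0\le i\le w+\eta/2-1}e^{-hi}+o(1)\Big)\le b_*\big(\sqrt w-c_\eta\max\{1,\sqrt w\}\big)
\]
for some $c_\eta>0$. Indeed, the sum is $0$ for $w<1-\eta$, it is $1$ for $1+\eta<w<2-\eta/2$, and it is always less than $1.4<\sqrt2$. So these cases have total probability at most $b_*(R'-c_\eta R)$.

Combining the three estimates with \eqref{pp} and \eqref{der}, we obtain
\begin{equation}\label{comb}
\frac{\beta-b(\ell,p)}{b_*}\ge\chi\big((1-o(1))f+\mu/2-V/8\big)+I+c_\eta R-\mathcal E.
\end{equation}
For all real $N$ and all $N'\ge0$, and a large absolute constant $C_0$,
\[
\tfrac12\mathbf 1[N+N'<0]+\tfrac12N-\tfrac14N^2+N'+C_0N^4\ge\tfrac38|N|.
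\]
For $|N|\le1/2$ this is checked in the three cases $N\ge0$, $N<-N'$ and $-N'\le N<0$. For $|N|>1/2$ the last term on the left dominates. Taking expectations and using $\E N^2\ge V$ gives $f/2+\mu/2-V/4\ge\frac38|\mu|-\mathcal E$.

For small enough $\eta$, \eqref{comb} now yields $\beta\ge b(\ell,p)+c\,b_*(f+T)$ with a constant $c>0$. Since $b(\ell,p)$ has order $b_*$ and $\beta=t^{-1+o(1)}$, the lemma follows from \eqref{key}.
\end{proof}

\section{From stability to exactness and proof of Theorem \ref{match}}\label{s8}

Let $\bar x=p/(\ell t)=t^{-1+o(1)}$, so that $W=\sum_u(x_u-\bar x\sqrt{w_u})^2$. Let $J$ be the set of light vertices. By Lemma \ref{linear} and the Cauchy--Schwarz inequality,
\[
\sum_{u\in J}x_u^2\le\sqrt{sW}+\bar xI\le t^{-1.05+o(1)},\qquad
\sum_{u\text{ heavy}}x_u\Big|\frac{x_u}{\bar x}-1\Big|\le t^{-0.05+o(1)}.
\]
Let $H$ be the set of heavy vertices with $|x_u/\bar x-1|\le t^{-0.02}$, and put $\zeta=t^{-0.01}$. We obtain the following properties.
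\begin{enumerate}
\item[(a)] We have $\big||H|-\ell t\big|\le\zeta t$ and $|x(H)-p_0|\le\zeta$. The weight outside $H\cup J$ is at most $\zeta$.
\item[(b)] Up to $r$ samples from $J$ avoid any given $2rt$ vertices with probability at least $1-\zeta$.
\item[(c)] With probability at least $1-\zeta$, $\ell$ samples from $H$ and $r-\ell$ samples from $J$ form an edge.
\end{enumerate}
Property (b) follows from the bound on $\sum_Jx_u^2$. For (c), if the $\ell$ samples are drawn from all heavy vertices, the failure probability is at most $f+O(\beta'/b_*)+t^{-1+o(1)}$. Restricting them to $H$ changes this by at most $t^{-0.03+o(1)}$.

Let $\mathcal B$ consist of the $\ell$-subsets of $H$ that form an edge with $r-\ell$ samples from $J$ with probability at least $1/2$. The weights on $H$ are nearly equal, so by (c) the family $\mathcal B$ omits at most $3\zeta\binom{|H|}\ell$ sets. Let $H_0$ be the set of vertices of $H$ lying in at most $\sqrt\zeta\binom{|H|-1}{\ell-1}$ omitted sets. Then $|H\setminus H_0|\le3\sqrt\zeta|H|$, and $|H_0|\ge\ell t-\zeta^{0.4}t$.

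Define the \emph{value} $k(u)$ of a vertex $u$ as the largest $k\in[\ell]$ such that $u$, together with $\ell-k$ samples from $H$ and $r-1-\ell+k$ samples from $J$, forms an edge with probability at least $\zeta^{0.1}$. Put $k(u)=0$ if there is no such $k$. Every vertex of $H_0$ has positive value. Call an edge of $G$ \emph{extra} if its total value is less than $\ell$.

\begin{lemma}\label{budget}
Let $d=\ell t-1-\sum_uk(u)$. Then $d\ge0$, and $G$ has at most $d$ disjoint extra edges.
\end{lemma}
\begin{proof}
Suppose not. Since $|H_0|\ge\ell t-\zeta^{0.4}t$, we can choose a vertex set $Y$ and $d'\ge0$ disjoint extra edges with the following properties. First, $|Y|+d'\le\zeta^{0.4}t+1$, and every vertex of $Y$ has positive value. Second, the function $k'$ that equals $k$ on $Y$ and $\mathbf 1_{H_0}$ elsewhere satisfies $\sum k'+d'\ge\ell t$. Each chosen edge has $k'$-sum at most $\ell-1$.

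Take in turn the $y$ vertices $u\in Y$ outside these edges. Put each into a new disjoint edge, with $\ell-k(u)$ vertices of $H_0\setminus Y$ and the rest from $J\setminus Y$. This is possible because the samples defining $k(u)$ hit a forbidden vertex with probability at most $\zeta^{0.4}t^{o(1)}<\zeta^{0.1}$. Each new edge has $k'$-sum exactly $\ell$.

At least $\ell(t-d'-y)$ vertices of $H_0$ remain, and we keep exactly this many. They make up a $1-o(1/\ell)$ fraction of $H$. So on them the complement of $\mathcal B$ has normalized maximum degree at most $2\sqrt\zeta$. By Lemma \ref{pack}, they have a perfect matching in $\mathcal B$. By (b), its members extend one at a time to disjoint edges of $G$ that avoid the earlier edges. We have found $t$ disjoint edges, a contradiction.
\end{proof}

Lemma \ref{budget} gives $d\le\zeta^{0.4}t$ and $\sum_u(k(u)-\mathbf 1_{H_0}(u))\le\zeta^{0.4}t$. Call a vertex \emph{typical} if it lies in $H$ and has value $1$, or lies in $J$ and has value $0$. The other vertices have total weight at most $\zeta^{0.3}$. By \eqref{geo}, among $r-1$ samples,
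\begin{equation}\label{atyp}
\PP(\text{some sample is atypical and the total value is below }\ell)\le\zeta^{0.3}t^{-1+o(1)}=o(b_*).
\end{equation}

\begin{lemma}\label{extra}
The probability that $r$ samples form an extra edge is at most $d\,\zeta^{0.1}t^{-2+o(1)}$.
\end{lemma}
\begin{proof}
Fix $u$, and suppose that $u$ and $r-1$ typical samples form an extra edge. Then the number $j$ of these samples in $H$ satisfies $\ell-j>k(u)$. By the definition of $k(u)$, \eqref{geo} and \eqref{atyp}, the vertex $u$ and $r-1$ samples form an extra edge with probability at most $\zeta^{0.1}t^{-1+o(1)}$. By Lemma \ref{budget}, some set of at most $dr$ vertices meets all extra edges. Each of them occurs among $r$ samples with probability at most $t^{-1+o(1)}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{match}:}
Let $P$ be the probability that $r$ samples have total value at least $\ell$, with no vertex of positive value repeated. Then $\lambda(G)$ is at most $P$ plus the probability in Lemma \ref{extra}. We now change the values and weights, treating the weight of value $0$ as a common pool.

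Suppose a new vertex of value $k$ and weight $y\le t^{-1+o(1)}$ is created from the pool. An outcome becomes successful only if the new vertex occurs once and the other samples have total value in $[\ell-k,\ell-1]$. A successful outcome is lost exactly when the new vertex occurs at least twice. By \eqref{geo} and \eqref{atyp}, $P$ increases by at most
\[
ry\,b_*\big(\sigma_k+o(1)\big)-(1+o(1))\rr y^2,\qquad\text{where }\sigma_k=\sum_{i=0}^{k-1}e^{-hi},
\]
with equality for $k=1$. Put $\Gamma=rb_*^2/(2(r-1))=t^{-2+o(1)}$. Maximizing over $y$, we see that returning a vertex of value $k$ to the pool lowers $P$ by at most $(\sigma_k^2+o(1))\Gamma$. Creating a vertex of value $1$ and weight $b_*/(r-1)$ raises $P$ by $(1+o(1))\Gamma$.

Replace each vertex of value $k\ge2$ by $k$ such vertices of value $1$. This does not lower $P$, since $\sigma_2^2<1.66$ and $\sigma_k^2<1.96$ for all $k$. Then create $d$ more vertices of value $1$, which raises $P$ by $(1+o(1))d\Gamma$. These operations move a total weight of at most $\zeta^{0.4}t^{o(1)}$, so the estimates above hold uniformly throughout.

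At the end there are exactly $\ell t-1$ vertices of positive value, all of value $1$. Hence the final $P$ is at most $\lambda_\ell(r,t)$. By Lemma \ref{extra},
\[
\lambda(G)\le\lambda_\ell(r,t)-(1+o(1))d\Gamma+d\,\zeta^{0.1}t^{-2+o(1)}\le\lambda_\ell(r,t).
\]
This contradicts $1-\lambda(G)<\Lambda$. \qed

\end{document}
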